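\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\free}{\text{ free}}
\def\HH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\M{\mathcal{M}}
\def\ZZ{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\title[Sum-free sets of given size]{The sharp threshold and the number of sum-free sets of given size in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an Abelian group whose order $n$ is divisible by a fixed prime $q \equiv 2 \pmod 3$. Alon, Balogh, Morris and Samotij proved that if $m \ge C(q)\sqrt{n\log n}$, then almost every sum-free $m$-subset of $G$ lies in a sum-free set of maximum size, and they asked for a sharp threshold. We find this threshold for every such group, together with the limiting probability in its window. We also give an asymptotic formula for the number of sum-free $m$-sets whenever $m/\sqrt n$ tends to infinity or to zero. In the remaining range $m = \Theta(\sqrt n)$ we determine the exponential order of this number explicitly for groups of even order with $o(n)$ involutions. It has a single phase transition, at $m \approx 1.159\sqrt n$.
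\end{abstract}

\maketitle

\section{Introduction}

Many theorems in Combinatorics say that almost every object avoiding a given configuration is contained in an extremal one. For objects of a prescribed size, such a statement can be expected only above some threshold, and one would like to locate this threshold and to count the objects on both sides of it. The best understood example is that of triangle-free graphs with $m$ edges. Osthus, Pr\"omel and Taraz~\cite{OPT} found the sharp threshold, of order $n^{3/2}\sqrt{\log n}$, above which almost all of them are bipartite. Jenssen, Perkins and Potukuchi~\cite{JPP} continued the asymptotic enumeration to a constant factor below this threshold, and Wormald~\cite{Wor} had earlier treated much sparser graphs. In this paper we study these questions for sum-free sets.

A subset of an Abelian group $G$ is \emph{sum-free} if it contains no solution of $x+y=z$. We write $n=|G|$, we let $\SF(G,m)$ be the family of sum-free $m$-sets, and we let $\SF_0(G)$ be the family of sum-free sets of the maximum size $\mu(G)n$. The group is of \emph{Type I($q$)} if $q$ is the least prime divisor of $n$ with $q\equiv 2\pmod 3$. For such groups Diananda and Yap~\cite{DY} described $\SF_0(G)$ and showed that $\mu(G)=(q+1)/(3q)$. Almost every sum-free set then lies in a member of $\SF_0(G)$. This is due to Lev, \L uczak and Schoen~\cite{LLS} and Sapozhenko~\cite{Sap} for $q=2$, and to Green and Ruzsa~\cite{GR} in general.

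Alon, Balogh, Morris and Samotij~\cite[Theorem~1.1]{ABMS} proved that the same holds for almost every member of $\SF(G,m)$ if $m\ge C(q)\sqrt{n\log n}$, and deduced that in this range
\begin{equation}\label{eq:ABMS}
|\SF(G,m)|=\big(|\SF_0(G)|+o(1)\big)\binom{\mu(G)n}{m}.
\end{equation}
They left the sharp threshold as an open problem. For the related question about the largest sum-free subsets of a random set, sharp thresholds were obtained by Balogh, Morris and Samotij~\cite{BMS} in $\ZZ_{2n}$, and by Bushaw, Collares Neto, Morris and Smith~\cite{BCMS} in all groups of even order.

Our first theorem solves the problem of~\cite{ABMS}. Throughout, $r$ is the number of solutions of $2x=0$ in $G$, and
\[
\rho=r/n,\qquad K=m^2/n.
\]
For a group of Type I($q$), set
\[
\Lambda=\begin{cases}\dfrac{6m}{q+1}\exp\Big(-\dfrac{27qK}{2(q+1)^2}\Big)&\text{if } q\ne2,\\[2ex]
m\big(\rho e^{-(2-\rho)K}+(1-\rho)e^{-(3-2\rho)K}\big)&\text{if } q=2.\end{cases}
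\]

\begin{thm}\label{thm:threshold}
Fix a prime $q\equiv2\pmod 3$. Let $G$ be an Abelian group of Type I($q$) and order $n$, and let $\log n\ll m\le\mu(G)n$. Then the proportion of members of $\SF(G,m)$ that lie in a maximum-size sum-free subset of $G$ is $e^{-\Lambda}+o(1)$ as $n\to\infty$.

In particular, this property has a sharp threshold at $m=\sqrt{c(G)\,n\log n}$, where
\[
c(G)=\frac{(q+1)^2}{27q}\quad\text{if } q\ne2,\qquad c(G)=\max\Big\{\frac16,\ \frac{2\log_n r-1}{4-2\rho}\Big\}\quad\text{if } q=2 .
\]
\end{thm}

For $q=2$ the threshold corresponds to the one found in~\cite{BCMS} for the random problem. Some lower bound on $m$ is needed: in $\ZZ_2^d$ almost every set of size $d/2$ is linearly independent, and so lies in the complement of a hyperplane.

Below the threshold, \eqref{eq:ABMS} acquires a correction factor, which we now define. Let $G[2]=\{x:2x=0\}$. Put $R=G[2]$ if $r>\sqrt n$, and $R=\emptyset$ otherwise. For $f\colon G\to[0,\infty)$ write $f(A)=\sum_{x\in A}f(x)$ and
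\[
T(f)=\frac12\sum_{x+y=z}\frac{f(x)f(y)f(z)}{1+1_R(x)+1_R(y)} .
\]
This is essentially the expected number of Schur triples in a random set with marginals $f$. Let $B$ be either a member of $\SF_0(G)$ or $G$ itself, and let $H=\{x:B+x=B\}$. The \emph{cells} are the non-empty sets $P\cap R$ and $P\setminus R$, where $P$ is a coset of $H$. Define
\begin{equation}\label{eq:Psi}
\Psi(B)=\max_f\Big\{\sum_{x\in G}f(x)\log\frac{m}{|B|f(x)}-T(f)\Big\},
\end{equation}
where $f\ge0$ is constant on cells, $f(G)=m$ and $f(G\setminus B)\le n/m$. This is an explicit optimisation problem in at most $\max\{q,4\}$ variables.

\begin{thm}\label{thm:dense}
For every prime $q\equiv2\pmod3$ there are $C,c>0$ such that the following holds. If $G$ is of Type I($q$) and $C\sqrt n\le m\le\sqrt n\log n$, then
\[
|\SF(G,m)|=\exp\big(O(e^{-cK})+o(1)\big)\binom{\mu(G)n}{m}\sum_{B\in\SF_0(G)}e^{\Psi(B)} .
\]
\end{thm}

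\begin{thm}\label{thm:sparse}
There is $c>0$ such that, for every Abelian group $G$ and every $1\le m\le c\sqrt n$,
\[
|\SF(G,m)|=\exp\big(O(K)+o(1)\big)\binom nm e^{\Psi(G)} .
\]
\end{thm}

Together with~\eqref{eq:ABMS}, these theorems give $|\SF(G,m)|$ up to a factor $1+o(1)$, in every group of Type I($q$), both for $m\gg\sqrt n$ and for $m\ll\sqrt n$. For the binomial model well below the critical density, estimates like Theorem~\ref{thm:sparse} were proved for general hypergraphs by Mousset, Noever, Panagiotou and Samotij~\cite{MNPS}.

The critical range has seen much recent progress at the level of logarithmic asymptotics. Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS1,JPPS2} treated part of it. Kwan and Pham~\cite{KP}, and independently Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS3}, then proved variational formulae for non-existence probabilities throughout the critical range, and in~\cite{KP} the phase transition for triangle-free graphs is located. We solve the corresponding variational problem for sum-free sets of fixed size in groups of even order. Let
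\[
h(s)=\frac{1+s}2\log(1+s)+\frac{1-s}2\log(1-s),\qquad \psi(K)=\min_{0\le s\le1}\Big\{h(s)+\frac K2(1-s^3)\Big\}.
\]

\begin{thm}\label{thm:window}
If $n$ is even, $r=o(n)$ and $m=\Theta(\sqrt n)$, then
\[
|\SF(G,m)|=\binom nm e^{-m\psi(K)+o(m)} .
\]
\end{thm}

We have $\psi(K)=K/2$ exactly when $K\le 2\min_s h(s)/s^3\approx1.344$, and the derivative of $\psi$ jumps at this point. The same function governs the other ranges, for instance in cyclic groups of even order.

\begin{cor}\label{cor:even}
If $n$ is even and $r\le\sqrt n$, then
\[
|\SF(G,m)|\sim\begin{cases}\binom nm e^{-m^3/(2n)}&\text{if } m\ll\sqrt n,\\[1ex]
(r-1)\binom{n/2}{m}2^m e^{-m\psi(K)}&\text{if } \sqrt n\ll m\le n/2 .\end{cases}
\]
\end{cor}

We do not obtain a formula accurate to a factor $1+o(1)$ when $m=\Theta(\sqrt n)$. As in~\cite{ABMS}, the prime $q$ is fixed throughout.

The paper is arranged as follows. Section~\ref{sec:tool} states our main tool, which is proved in Sections~\ref{sec:janson} and~\ref{sec:rec}. We deduce Theorems~\ref{thm:dense} and~\ref{thm:threshold} in Section~\ref{sec:typeI}, and Theorem~\ref{thm:sparse} in Section~\ref{sec:small}. Section~\ref{sec:even} contains the proofs of Theorem~\ref{thm:window} and Corollary~\ref{cor:even}. We always assume that $n$ is large.

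\section{A counting theorem for the Schur hypergraph}\label{sec:tool}

We use the following form of the theorem of Diananda and Yap (see~\cite[Theorem~6.2 and Corollary~6.3]{ABMS}). If $G$ is of Type I($q$) and $q=3a+2$, then every $B\in\SF_0(G)$ equals $\pi^{-1}(\{a+1,\dots,2a+1\})$ for a surjective homomorphism $\pi\colon G\to\ZZ_q$, and $|\SF_0(G)|\le n$. In particular $B=-B$, and
\begin{equation}\label{eq:overlap}
|B\cap(B+v)|=(a+1-|j|)\,n/q\ \ge\ n/q\qquad\text{if }\pi(v)=j\in\{-a,\dots,a\},
\end{equation}
which covers every $v\notin B$.

Let $\HH$ be the hypergraph on $G\setminus\{0\}$ whose edges are the sets $\{x,y,z\}$ of three distinct elements with $x+y=z$. A subset of $G\setminus\{0\}$ is sum-free if and only if it is independent in $\HH$ and contains no pair $\{x,2x\}$. Let $L(v)$ be the link graph of $v$. Each pair lies in at most three edges of $\HH$, so $L(v)$ has maximum degree at most $3$. We call $u$ and $v$ \emph{close} if $L(u)$ and $L(v)$ share more than $3\sqrt n$ edges.

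A \emph{half} of $v$ is a solution of $2y=v$. Each element of $2G$ has $r$ halves, and $|2G|=n/r$. Put $E=2G$ if $r>\sqrt n$ and $E=G[2]$ otherwise, so that $0\in E$ and $|E|\le\sqrt n$. Write $\phi_f(v)=\partial T(f)/\partial f(v)$.

Let $\cS$ be the set of ordered triples in which some entry is the sum of the other two. If $x+y=z$, then the number of such entries of $(x,y,z)$ is $1+1_{G[2]}(x)+1_{G[2]}(y)$. Hence
\begin{equation}\label{eq:S}
\frac12\sum_{x+y=z}\frac{f(x)f(y)f(z)}{1+1_{G[2]}(x)+1_{G[2]}(y)}=\frac16\sum_{(x,y,z)\in\cS}f(x)f(y)f(z).
\end{equation}
We also note that
\begin{equation}\label{eq:ab}
\frac1{1+i+j}=1-\frac{i+j}2+\frac{ij}3\qquad\text{for } i,j\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[$(a)$] Each element is close to $O(\sqrt n)$ elements.
\item[$(b)$] If $v\notin E$, then at most $\sqrt n$ edges of $L(v)$ join two close elements.
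\item[$(c)$] If $v\notin E$, then $\phi_f(v)=\sum_{yz\in L(v)}f(y)f(z)+O(\sqrt n\,\|f\|_\infty^2)$.
\item[$(d)$] If $f$ is constant on cells, then so is $\phi_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ holds because $\sum_v|L(u)\cap L(v)|\le3|L(u)|=O(n)$.

For $(b)$, let $yz\in L(v)$ with $y$ and $z$ close. If $z\ne-y$, then every common edge of $L(y)$ and $L(z)$ has an endpoint that is a half of $y+z$, so $y+z$ has more than $\sqrt n$ halves. Thus if $r>\sqrt n$, then in either case $y+z\in2G$, which gives $v\in 2G=E$, a contradiction. If $r\le\sqrt n$, then $z=-y$, so one of $y,z$ is a half of $v$. There are at most $r$ such edges.

For $(c)$, suppose first that $r>\sqrt n$. By~\eqref{eq:S}, $\phi_f(v)=\frac12\sum_{(v,y,z)\in\cS}f(y)f(z)$. As $v\notin2G$, only $O(1)$ of these triples have a zero or repeated entry. If $r\le\sqrt n$, then
\[
\phi_f(v)=\frac12\sum_yf(y)\big(f(v-y)+f(y+v)+f(y-v)\big).
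\]
As $2v\ne0$, the elements $0$, $v$, $y$, $v-y$, $y+v$, $y-v$ are distinct for all but $O(r)$ values of $y$.

Finally, by~\eqref{eq:ab}, $\phi_f$ is built from $f$ by convolution, reflection, multiplication by $1_R$ and linear combination. Each of these operations preserves the functions that are constant on cells, which gives $(d)$.
\end{proof}

We shall work in two regimes. In both, $m$ may be a real number, $N=|B|$ and $p=m/N$.

\smallskip\noindent\emph{The dense regime.} Here $G$ is of Type I($q$), $B\in\SF_0(G)$, $C_0\le K\le\log^2n$ and $0<t\le1$. We set
\[
k=\lfloor 1/(100p)\rfloor,\qquad \eps=e^{-c_1K}+n^{-1/3}.
\]
The constant $c_1>0$ is small and $C_0$ is large, in terms of $q$. Implicit constants, and constants denoted by $c$ or $c'$, depend only on $q$ and not on $C_0$.

\smallskip\noindent\emph{The sparse regime.} Here $G$ is arbitrary, $B=G$, $m\ge n^{1/4}$ and $K\le c_0$, where $c_0$ is a small absolute constant. We take $t=1$, and all conditions involving $k$ are void.

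\smallskip
Put $t_v=1$ for $v\in B$ and $t_v=t$ otherwise. A function $f$ is a \emph{fixed point} if $f(G)=m$ and
\[
f(v)=\lambda t_ve^{-\phi_f(v)}\quad(v\in G)
\]
for some $0<\lambda\le2p$, and if in addition $e^{-\phi_f(v)}\le\eps$ for every $v\notin B$.

\begin{thm}\label{thm:tool}
Let $f$ be a fixed point. Choose an independent set $I$ of $\HH$ with $|I|=\lfloor m\rfloor$ and $|I\setminus B|\le k$, with probability proportional to $t^{|I\setminus B|}$.
\begin{enumerate}
\item[$(a)$] In the dense regime, $\Ex|I\setminus B|=f(G\setminus B)+O\big(tK^{3/2}\sqrt\eps\big)$.
\item[$(b)$] In the sparse regime, the expected number of $v\notin I$ for which $I\cup\{v\}$ is an independent set of $\HH$ equals $\sum_ve^{-\phi_f(v)}+O(m)$.
\end{enumerate}
\end{thm}

The proof uses a recursion of the kind introduced by Weitz~\cite{Wei}. The idea of finding marginals from a fixed-point equation, and then integrating them to count, is used in~\cite{JPPS1,JPPS2}. Here the recursion is run at fixed size and near an extremal set, where it contracts for all large $K$. Its error is small enough to give the count itself and not only its logarithm.

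\section{Janson argument}\label{sec:janson}

In this section we prove the rough bounds needed for the recursion. We use the hypergeometric Janson inequality~\cite[Lemma~5.3]{ABMS} in the following form. Suppose that a graph on $N$ vertices has $e$ edges and maximum degree at most $D$. Then a uniformly random $j$-set is independent with probability $O\big(e^{-e(j/N)^2/2}+e^{-ej/(4DN)}\big)$.

\begin{lemma}\label{lem:tail}
There are $\delta_0,c>0$ such that the following holds in the dense regime. For $3m/4\le m'\le m$, at most $e^{-cm}\binom N{m'}$ independent $m'$-sets $I$ of $\HH$ satisfy $k/2\le|I\setminus B|\le\delta_0m$.
\end{lemma}

\begin{proof}
Fix $S=I\setminus B$ and let $j=|S|$. The set $I\cap B$ is independent in the graph $\bigcup_{s\in S}L(s)[B]$. This graph has maximum degree at most $3j$, and by~\eqref{eq:overlap} it has at least $jn/(6q)$ edges. So the number of sets $I$ with $|I\setminus B|=j$ is at most
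\[
\binom nj\binom N{m'-j}\,O\big(e^{-c'jK}+e^{-c'm}\big)\le\Big(\frac{20m}j\Big)^j\,O\big(e^{-c'jK}+e^{-c'm}\big)\binom N{m'} .
\]
We have $m/(700K)\le j\le\delta_0m$. Thus $(20m/j)^j$ is at most $e^{c'jK/2}$ when $C_0$ is large, and at most $e^{c'm/2}$ when $\delta_0$ is small. Summing over $j$ proves the lemma.
\end{proof}

Since $k\le m/K$, we may assume that $k\le\delta_0m$. Next we define a class of random sets that is closed under the conditioning we shall perform.

\begin{defn}
A \emph{system of level $\ell$} consists of sets $U,X\subseteq G\setminus\{0\}$ with $|U|\le\ell$ and $|X|\le2\ell^2$, a graph $\Gamma\subseteq\bigcup_{u\in U}L(u)$, and integers $m'\in[m-\ell,m]$ and $k'\in[k-\ell,k]$.

A subset of $G\setminus(X\cup\{0\})$ is \emph{admissible} if it is independent in both $\HH$ and $\Gamma$, and has at most $k'$ elements outside $B$. The \emph{random set} $I$ of the system is an admissible $m'$-set, chosen with probability proportional to $t^{|I\setminus B|}$. An element $v$ is \emph{free} if $v\notin I$ and $I\cup\{v\}$ is admissible.
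\end{defn}

We only consider levels $\ell\le10\log n$. The random set in Theorem~\ref{thm:tool} belongs to a system of level $1$ with $U=X=\emptyset$.

Let $v\notin X\cup\{0\}$ and $L'\subseteq L(v)$, and write $\Gamma(v)$ for the neighbourhood of $v$ in $\Gamma$. The \emph{derived system} is obtained by adding $v$ to $U$, adding $\{v\}\cup\Gamma(v)$ to $X$, adding $L'$ to $\Gamma$, and reducing $k'$ by one if $v\notin B$. It has level $\ell+1$, because $|\Gamma(v)|\le3\ell$. Let $A_v$ be the event that $I$ misses $\{v\}\cup\Gamma(v)$ and, if $v\notin B$, that $|I\setminus B|<k'$. Two facts follow directly from the definitions.
\begin{itemize}
\item Given that $A_v$ holds and that $I$ contains no edge of $L'$, the set $I$ is the random set of the derived system.
\item Given that $v\in I$, the set $I\setminus\{v\}$ is the random set of the derived system with $L'=L(v)$ and with $m'$ reduced by one. This system also has level $\ell+1$.
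\end{itemize}

Write $\Pr^-$ for probabilities in the original system with $m'$ reduced by one. Double counting gives
\begin{equation}\label{eq:marg}
\Pr(v\in I)=\lambda't_v\,\Pr^-(v\free),\qquad\text{where}\quad\lambda'=\frac{m'}{\sum_ut_u\Pr^-(u\free)} .
\end{equation}

\begin{lemma}\label{lem:apriori}
Every system has the following properties.
\begin{enumerate}
\item[$(a)$] $\lambda'\le2p$, and so $\Pr(v\in I)\le2p$ for all $v$.
\item[$(b)$] In the dense regime, $\Pr(|I\setminus B|=k')\le1/n$.
\item[$(c)$] In the dense regime, if $v\notin B$ is not close to any element of $U$, then $\Pr(v\free)\le\eps$ and $\Pr(v\in I)\le2pt\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Consider an admissible set of size at most $m$. In the dense regime $B$ spans no edge of $\HH$, so at most $m+2\ell^2+3\ell m+3km\le N/2$ elements of $B$ cannot be added to the set. In the sparse regime the same bound holds with $3m^2$ in place of $3km$. Hence the denominator in~\eqref{eq:marg} is at least $N/2$. This also shows that admissible $m'$-sets exist.

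$(b)$ Choosing elements one at a time, we find at least
\[
\frac1{m'!}\prod_{i<m'}\big(N-2\ell^2-(3\ell+1)i\big)=e^{-o(m)}\binom N{m'}
\]
admissible $m'$-subsets of $B$. Since $t\le1$ and $k/2\le k'\le\delta_0m$, the claim follows from Lemma~\ref{lem:tail}.

$(c)$ We may assume that $v\ne0$. By~\eqref{eq:overlap}, $L(v)[B]$ contains a matching $\M$ with at least $n/(6q)$ edges. Only $O(\ell\sqrt n)$ of them lie in $\Gamma$. Let $S=I\setminus B$. By $(a)$, the expected number of edges of $\M$ in $\bigcup_{s\in S}L(s)$ is at most $6p|\M|$. So with probability $1-O(p)$ there are at most $|\M|/4$ of them. Condition on such a set $S$.

The set $A=I\cap B$ is now a uniformly random independent set, of a given size $j\in[m/2,m]$, in the graph $\Gamma\cup\bigcup_{s\in S}L(s)$ restricted to a set $B'\subseteq B$. Here $|B\setminus B'|\le2\ell^2+3\ell k+3k^2\le|\M|/8$, because $k^2\le n/K$. Therefore at least $|\M|/2$ edges of $\M$ lie inside $B'$ and are not edges of this graph. We examine these pairs one at a time. Given that the earlier ones are not contained in $A$, the set $A$ is a uniform independent $j$-set in a graph on $B'$ with maximum degree less than $D=3(k+\ell)+2$. Note that $Dj\le N/25$.

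Consider any graph with $n'\ge4Dj$ vertices and maximum degree less than $D$. The analogue of~\eqref{eq:marg} shows that a vertex lies in a uniform independent $j$-set, or $(j-1)$-set, with probability at most $4j/(3n')$. So each vertex can be added to the random $(j-1)$-set with probability at least $2/3$, and hence lies in the random $j$-set with probability at least $2j/(3n')$.

Apply this bound to one endpoint of the current pair, and then, after deleting the closed neighbourhood of that endpoint, to the other. It shows that the pair lies in $A$ with conditional probability at least $p^2/20$. Thus
\[
\Pr(v\free)\le(1-p^2/20)^{|\M|/2}+O(p)\le\eps .
\]
The second bound follows by applying the first to $\Pr^-$ in~\eqref{eq:marg}.
\end{proof}

\section{Recursion argument}\label{sec:rec}

We now prove Theorem~\ref{thm:tool}. Fix a fixed point $f$ and write $\phi=\phi_f$. Say that $v$ is \emph{generic} for a system if $v\notin E\cup X$ and $v$ is not close to any element of $U$. By Lemma~\ref{lem:basic}$(a)$, a system of level $\ell\ge1$ has $O(\ell\sqrt n)$ non-generic elements.

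Let $\alpha_\ell$ be the maximum of $|\Pr(v\free)-e^{-\phi(v)}|$ over all systems of level $\ell$ and all generic $v\in B$. Define $\beta_\ell$ in the same way for generic $v\notin B$, with $\beta_\ell=0$ in the sparse regime. These quantities are non-decreasing in $\ell$, with $\alpha_\ell\le1$ and $\beta_\ell\le\eps$. Put
\[
\xi_\ell=\alpha_\ell+\beta_\ell+\ell\Big(\frac1m+\frac1{\sqrt n}\Big),\qquad\theta=\frac mn+\frac K{\sqrt n},
\]
and note that $K\xi_\ell=K(\alpha_\ell+\beta_\ell)+\ell\theta$.

\begin{claim}\label{cl:marg}
If $v$ is generic for a system of level $\ell$, then $\Pr(v\in I)-f(v)=O(p\,\xi_{\ell+1})$. If also $v\notin B$, then this difference is $O\big(pt(\beta_{\ell+1}+\eps\xi_{\ell+1})\big)$.
\end{claim}

\begin{proof}
We have $\lambda=m/\sum_ut_ue^{-\phi(u)}$. This denominator and the one in~\eqref{eq:marg} are both at least $N/2$, and they differ by at most $n(\alpha_{\ell+1}+\beta_{\ell+1})+O((\ell+1)\sqrt n)$. Since $|m-m'|\le\ell$, it follows that $\lambda'-\lambda=O(p\,\xi_{\ell+1})$. Now use
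\[
\Pr(v\in I)-f(v)=t_v\lambda'\big(\Pr^-(v\free)-e^{-\phi(v)}\big)+t_v(\lambda'-\lambda)e^{-\phi(v)} .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:field}
If $v$ is generic for a system of level $\ell\ge1$, then
\[
\log\Pr(v\free)+\phi(v)=O(K\xi_{\ell+3}+\ell\theta).
\]
In the dense regime, if also $v\in B$, then the left-hand side is $O(K\beta_{\ell+3}+K\eps\xi_{\ell+3}+\ell\theta)$.
\end{claim}

\begin{proof}
Order the edges of $L(v)$. For $e\in L(v)$, let $\Pr_e$ refer to the derived system in which $L'$ consists of the edges before $e$. Then
\[
\Pr(v\free)=\Pr(A_v)\prod_{e\in L(v)}\big(1-\Pr_e(e\subseteq I)\big).
\]
By Lemma~\ref{lem:apriori}, $\Pr(A_v)=1-O(\ell p)$ and $\Pr_e(e\subseteq I)\le4p^2$. Also $p+p^2\sqrt n+np^4=O(\theta)$. So Lemma~\ref{lem:basic}$(c)$ gives
\begin{equation}\label{eq:field}
\log\Pr(v\free)+\phi(v)=\sum_{e=yz\in L(v)}\big(f(y)f(z)-\Pr_e(e\subseteq I)\big)+O(\ell\theta).
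\end{equation}

Call $e=yz$ \emph{good} if $e\notin\Gamma$, the elements $y$ and $z$ are not close, and both are generic for the derived system. Since $v$ is generic, only $O(\ell\sqrt n)$ edges of $L(v)$ lie in $\Gamma$. By Lemma~\ref{lem:basic}$(b)$ and the bound on non-generic elements, only $O(\ell\sqrt n)$ edges are not good. They contribute $O(\ell\theta)$ to~\eqref{eq:field}.

Let $e=yz$ be good, labelled so that $y\notin B$ if possible. Put $P_1=\Pr_e(y\in I)$ and $P_2=\Pr_e(z\in I\mid y\in I)$. Conditioning on $y\in I$ gives a system of level $\ell+2$. The element $z$ is generic for it, because $z$ is not close to $y$, and $e$ is neither in $\Gamma$ nor one of the earlier edges. So Claim~\ref{cl:marg} applies to both $P_1$ and $P_2$, and
\[
|P_1P_2-f(y)f(z)|\le2p\,|P_1-f(y)|+f(y)\,|P_2-f(z)|=O(p^2\xi_{\ell+3}).
\]
If $y\notin B$, then $f(y)\le2p\eps$ and this bound improves to $O\big(p^2(\beta_{\ell+3}+\eps\xi_{\ell+3})\big)$. In the dense regime, if $v\in B$, then every edge of $L(v)$ has an endpoint outside $B$. Summing over the $O(n)$ good edges proves the claim.
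\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
We use the inequality $|e^{-x}-e^{-y}|\le\max\{e^{-x},e^{-y}\}|x-y|$.

In the dense regime, if $v\notin B$ is generic, then $\Pr(v\free)$ and $e^{-\phi(v)}$ are both at most $\eps$. Claim~\ref{cl:field} therefore gives
\[
\alpha_\ell=O\big(K\beta_{\ell+3}+K\eps\alpha_{\ell+3}+\ell\theta\big),\qquad\beta_\ell=O\big(\eps K(\alpha_{\ell+3}+\beta_{\ell+3})+\eps\ell\theta\big).
\]
Hence $\zeta_\ell=\alpha_\ell+\beta_\ell/\sqrt\eps$ satisfies $\zeta_\ell=O(K\sqrt\eps\,\zeta_{\ell+3}+\ell\theta)$. In the sparse regime, $\zeta_\ell=\alpha_\ell$ satisfies $\zeta_\ell=O(K\zeta_{\ell+3}+\ell\theta)$. If $C_0$ is large and $c_0$ is small, then in both regimes
\[
\zeta_\ell\le\zeta_{\ell+3}/3+O(\ell\theta).
\]
Iterating this $\lceil\log n\rceil$ times, and using $\zeta_\ell\le2$, we obtain $\zeta_2=O(\theta)$.

For the system in the theorem, the generic elements are those outside $E$. In the dense regime we have $\beta_2=O(\sqrt\eps\theta)$ and $\xi_2=O(\theta)$. Apply Claim~\ref{cl:marg} outside $E$, and on $E\setminus B$ use the bound $2pt\eps$ for both $\Pr(v\in I)$ and $f(v)$. This gives
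\[
\Ex|I\setminus B|-f(G\setminus B)=O\big(npt\sqrt\eps\,\theta+\sqrt n\,pt\eps\big)=O\big(tK^{3/2}\sqrt\eps\big),
\]
which is $(a)$.

In the sparse regime $\theta=O(m/n)$, so the elements outside $E$ contribute an error $O(m)$ to $(b)$. For $v\in E\setminus\{0\}$, both $\Pr(v\free)$ and $e^{-\phi(v)}$ are $1-O(K)$, by Lemma~\ref{lem:apriori}$(a)$ and the bound $f\le2p$. So $E$ contributes $O(1+K\sqrt n)=O(m)$.
\end{proof}

\section{Abelian groups of Type I}\label{sec:typeI}

Besides~\cite[Theorem~1.1]{ABMS}, we need the following rough structure theorem. It is Proposition~7.3 of~\cite{ABMS} for $q=2$, and Theorem~4.1 together with Proposition~6.1 of~\cite{ABMS} for odd $q$.

\begin{thm}[Alon, Balogh, Morris and Samotij]\label{thm:rough}
For all $q$ and all small $\delta>0$ there are $C,c>0$ such that the following holds. If $G$ is of Type I($q$) and $m\ge C\sqrt n$, then at most $e^{-cm}\binom{\mu(G)n}m$ sets $I\in\SF(G,m)$ satisfy $|I\setminus B|\ge\delta m$ for every $B\in\SF_0(G)$.
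\end{thm}

We first study~\eqref{eq:Psi} in the dense regime. Let $\Psi_t$ be the maximum of
\[
\sum_vf(v)\log\frac{pt_v}{f(v)}-T(f)
\]
over the same functions $f$, and let $f_t$ be a maximiser. Thus $\Psi_1=\Psi(B)$. Put
\[
d_B=\phi_{1_B},\qquad\Lambda(B)=p\sum_{v\notin B}e^{-p^2d_B(v)} .
\]

\begin{lemma}\label{lem:max}
The function $f_t$ is a fixed point, and
\[
\Psi(B)=\int_0^1f_t(G\setminus B)\,\frac{dt}t=\big(1+O(K^2e^{-cK})\big)\Lambda(B).
\]
\end{lemma}

\begin{proof}
Write $f=f_t$. It is positive everywhere, as $-x\log x$ has infinite derivative at $0$. By Lemma~\ref{lem:basic}$(d)$ and Lagrange multipliers, $f=\lambda e^{-\phi_f}$ on $B$ and $f=\sigma t\lambda e^{-\phi_f}$ off $B$. Here $\sigma\le1$, and $\sigma=1$ unless $f(G\setminus B)=n/m$.

Since $B$ is sum-free, $\sum_{v\in B}\phi_f(v)=O(mf(G\setminus B))=O(n)$. Jensen's inequality gives $m\ge f(B)=\Omega(\lambda N)$, so $\|f\|_\infty\le\lambda=O(p)$. It follows that
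\begin{equation}\label{eq:phiB}
\phi_f(v)=O\big(pf(G\setminus B)\big)=O(1)\qquad(v\in B).
\end{equation}
Also $\lambda\ge p/2$, because $f(B)\ge m/2$. Hence $f=\Omega(p)$ on $B$. By~\eqref{eq:overlap}, we get $\phi_f\ge cK$ off $B$, and so $f(G\setminus B)=O(me^{-cK})$. This is less than $n/m=m/K$, so $\sigma=1$.

Returning to~\eqref{eq:phiB}, we find that $\lambda$, and every value of $f$ on $B$, is $p(1+O(Ke^{-cK}))$. Thus $f$ is a fixed point, provided that $c_1\le c$. Moreover $\|f-p1_B\|_\infty=O(pKe^{-cK})$, so $\phi_f=p^2d_B+O(K^2e^{-cK})$. Therefore
\[
f_t(G\setminus B)=\big(1+O(K^2e^{-cK})\big)\,t\Lambda(B).
\]

Finally, $\Psi_t$ is a maximum of affine functions of $\log t$. So it is convex in $\log t$, with subgradient $f_t(G\setminus B)$. Taking $f=p1_B$ gives $\Psi_t\ge0$, and Jensen's inequality gives $\Psi_t\le m\log(1+tn/N)$. Thus $\Psi_t\to0$ as $t\to0$, and the integral formula follows.
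\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $B\in\SF_0(G)$. Let $Z(t)=\sum_It^{|I\setminus B|}$, where the sum is over the independent $m$-sets of $\HH$ with $|I\setminus B|\le k$. Then $Z(0)=\binom Nm$, and $tZ'(t)/Z(t)$ is the expectation in Theorem~\ref{thm:tool}$(a)$. Integrating and using Lemma~\ref{lem:max}, we obtain
\[
Z(1)=\binom Nm\exp\big(\Psi(B)+O(K^{3/2}\sqrt\eps)\big).
\]
Every pair $\{x,2x\}$ has an element outside $B$. By Lemma~\ref{lem:apriori}, a uniformly chosen set counted by $Z(1)$ contains such a pair with probability at most $n\cdot2p\eps\cdot2p=O(K\eps)$. So the same formula counts the sets $I\in\SF(G,m)$ with $|I\setminus B|\le k$. Its error term is $O(e^{-cK})+o(1)$.

By Lemma~\ref{lem:tail} and Theorem~\ref{thm:rough}, all but $2ne^{-cm}\binom Nm$ members of $\SF(G,m)$ satisfy $|I\setminus B|\le k$ for some $B\in\SF_0(G)$. Distinct $B,B'\in\SF_0(G)$ are unions of cosets of a common subgroup of index at most $q^2$, so $|B\cap B'|\le N-n/q^2$. As $k\le m/C_0$, the number of $m$-sets with at most $k$ elements outside each of $B$ and $B'$ is at most
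\begin{equation}\label{eq:two}
\sum_{j\le2k}\binom nj\binom{N-n/q^2}{m-j}\le e^{-cm}\binom Nm .
\end{equation}
There are at most $n^2$ pairs $B,B'$, and $\Psi(B)\ge0$. Summing over $B$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $K>\log^2n$, then $\Lambda=o(1)$ and the result is~\cite[Theorem~1.1]{ABMS}. Passing to subsequences, we are left with two cases.

\medskip\noindent\textbf{Case 1:} $K$ is bounded. Here $\Lambda\to\infty$, so we must show that the proportion tends to zero.

Fix $B\in\SF_0(G)$ and let $j=\lceil\eta m\rceil$, where $\eta>0$ is a small constant. At most $n/5$ elements have more than four halves. So at least $n/4$ non-zero elements outside $B$ have at most four. Choose $j$ of these one at a time, and then $m-j$ elements of $B$, keeping the set sum-free. At each step only $O(jm)\le n/20$ elements are forbidden. This produces at least
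\[
\frac{(n/5)^j}{j!}\binom{N-O(jm)}{m-j}\ge\Big(\frac{cm}j\Big)^je^{-O(jK)}\binom Nm\ge e^{\eta m}\binom Nm
\]
sum-free sets if $\eta$ is small enough. The proportion is therefore at most $ne^{-\eta m}=o(1)$.

\medskip\noindent\textbf{Case 2:} $K\to\infty$ and $K\le\log^2n$. By Theorem~\ref{thm:dense} and~\eqref{eq:two}, the proportion is
\[
(1+o(1))\,|\SF_0(G)|\Big/\sum_{B\in\SF_0(G)}e^{\Psi(B)},
\]
and $\Psi(B)\sim\Lambda(B)$ by Lemma~\ref{lem:max}. It suffices to show that $\Lambda(B)=(1+o(1))\Lambda+o(1)$ for all but an $o(1)$ fraction of the sets $B$, and that $\Lambda(B)=O(\Lambda+1)$ for every $B$.

If $R=\emptyset$, then $d_B(v)=\frac32|B\cap(B+v)|$. For odd $q$, by~\eqref{eq:overlap}, the minimum of $d_B$ off $B$ is $3n/(2q)$. It is attained on two cosets of $H$, and the other values are at least twice as large. Hence $\Lambda(B)\sim(2pn/q)e^{-3np^2/(2q)}=\Lambda$.

Now let $q=2$. If $R=\emptyset$, then $\Lambda(B)=me^{-3K}$. Otherwise $|R\cap B|\in\{0,r/2\}$, and differentiating $T$ gives, for $v\notin B$,
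\[
d_B(v)=N-\tfrac12|R\cap B|\quad\text{if }v\in R,\qquad d_B(v)=\tfrac32N-|R\cap B|\quad\text{if }v\notin R .
\]
(Compare the edge counts in~\cite[Section~3]{BCMS}.) Therefore $\Lambda(B)=\Lambda$ if $B$ meets $R$, and
\[
\Lambda(B)=2\rho me^{-2K}+(1-2\rho)me^{-3K}\le2\Lambda
\]
if it does not. There are $r-1$ subgroups of index $2$, and fewer than $n/r$ of them contain $R$. So if $r>n^{2/3}$, then almost every $B$ meets $R$. If $r\le n^{2/3}$, then $\rho K=o(1)$ and
\[
\rho me^{-2K}=\rho m^{1/3}(me^{-3K})^{2/3}=o(me^{-3K}+1).
\]
In this case $\Lambda$ and every $\Lambda(B)$ equal $(1+o(1))me^{-3K}+o(1)$, as required.

\medskip
Finally, the formula for $\Lambda$ shows that, for fixed $\eta>0$, we have $\Lambda\to0$ if $K\ge(1+\eta)c(G)\log n$, and $\Lambda\to\infty$ if $K\le(1-\eta)c(G)\log n$.
\end{proof}

\section{Small sum-free sets}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
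Let $Z_i$ be the number of independent $i$-sets of $\HH$. For real $s>0$ let
\[
F(s)=\max_\nu\Big\{-s\sum_v\nu(v)\log\nu(v)-s^3T(\nu)\Big\},
\]
where $\nu$ runs over the probability vectors that are constant on $R$ and on $G\setminus R$. Then $F(m)=m\log n+\Psi(G)$.

Let $m_0=\lceil n^{1/4}\rceil$. For $i\le m_0$, a sequence of $i$ independent uniform elements of $G$ is a sum-free $i$-set with probability $1-O(i^3/n)$, and $F(i)=i\log n+O(i^3/n)$. This proves the theorem for $m\le m_0$. It also shows that $\log(m_0!Z_{m_0})=F(m_0)+o(1)$.

Let $m_0\le s\le m$, let $\nu$ be a maximiser, and put $f=s\nu$. By Lemma~\ref{lem:basic}$(d)$ and Lagrange multipliers, $\nu=e^{-\phi_f}/Y$, where $Y=\sum_ve^{-\phi_f(v)}$. Since $\sum_v\phi_f(v)\le3s^2/2$, Jensen's inequality gives $Y\ge n/2$. So $f$ is a fixed point in the sparse regime, with $s$ in place of $m$.

The function $F$ is locally Lipschitz. Wherever it is differentiable,
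\[
F'(s)=-\sum_v\nu(v)\log\nu(v)-3s^2T(\nu)=\log Y,
\]
since $\sum_v\nu(v)\phi_f(v)=3s^2T(\nu)$. With $i=\lfloor s\rfloor$, Theorem~\ref{thm:tool}$(b)$ says that $(i+1)Z_{i+1}/Z_i=Y+O(s)$. Thus, for almost every $s$,
\[
\log\frac{(i+1)!\,Z_{i+1}}{i!\,Z_i}=F'(s)+O(s/n).
\]
Integrating from $m_0$ to $m$ gives $\log(m!Z_m)=F(m)+O(K)+o(1)$.

By Lemma~\ref{lem:apriori}$(a)$, at most a fraction $4np^2=4K$ of the independent $m$-sets contain a pair $\{x,2x\}$. Since $n^m/m!=e^{O(K)}\binom nm$, the theorem follows.
\end{proof}

\section{Abelian groups of even order}\label{sec:even}

In the first two subsections $K$ lies between two positive constants, on which implicit constants may depend. Write $\<a\>$ for the average of a function $a$ on $G$, and $\|a\|_*=\max_\chi|\<a\chi\>|$, where $\chi$ runs over the characters. A \emph{density} is a function $g\ge0$ with $\<g\>=1$, and $\Ent(g)=\<g\log g\>$. Define the symmetric trilinear form $\Theta$ and the bilinear map $Q$ by
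\[
\Theta(a,b,c)=\frac1{n^2}\sum_{(x,y,z)\in\cS}a(x)b(y)c(z)=\<Q(a,b)\,c\> .
\]
Then
\begin{equation}\label{eq:Theta}
\|Q(a,b)\|_\infty\le3\<|a|\>\|b\|_\infty,\qquad\Theta(a,b,c)=O\big(\|a\|_*\|b\|_\infty\|c\|_\infty\big).
\end{equation}
For the second bound, split $\Theta$ as in~\eqref{eq:S} and~\eqref{eq:ab} into averages over the solutions of $x+y=z$, and apply Parseval's identity. Multiplication by $1_{G[2]}$ does not increase $\|\cdot\|_*$, because this function is an average of characters.

\subsection{The variational formula}

The next proposition is a fixed-size formula of the kind proved in~\cite{KP,JPPS3}, and we claim no novelty for the principle. We include a direct proof of the version that we need. Entropy was used for related upper bounds by Kozma and Samotij~\cite{KS}.

\begin{prop}\label{prop:var}
Let $J(g)=\Ent(g)+\frac K6\Theta(g,g,g)$. For every Abelian group $G$,
\[
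m!\,|\SF(G,m)|=n^m\exp\big(-m\min_gJ(g)+o(m)\big),
\]
where the minimum is over all densities.
\end{prop}

\begin{proof}
We count sequences $x_1,\dots,x_m$ of distinct elements that form a sum-free set. Let $F_i$ be the set of elements by which $x_1,\dots,x_i$ can be extended, and let $e_i$ be the density of the uniform distribution on $\{x_1,\dots,x_i\}$. Let $D_i$ be the maximum, over $s\in G$, of the number of pairs among $x_1,\dots,x_i$ that have sum $s$ or difference $\pm s$.

If $D_i\ge\eta m$, then $j=\lceil\eta m/5\rceil$ of these pairs can be chosen disjoint. So for fixed $\eta>0$, the number of such sequences of length $i\le m$ is at most
\begin{equation}\label{eq:rare}
n^i\cdot n2^m(3m/n)^j=n^ie^{-\omega(m)} .
\end{equation}

Write $x=x_{i+1}$. To pass from $F_i$ to $F_{i+1}$ we remove $x$, $2x$, the halves of $x$, and all $z$ such that $(x,x_l,z)\in\cS$ for some $l\le i$. If two indices $l,l'$ give the same $z$, then $x_l+x_{l'}\in\{0,2x\}$ or $x_l-x_{l'}=\pm2x$. So there are $O(D_i)$ repetitions. Suppose that $\varphi$ and $w$ are bounded and non-negative, and put $u_i=w\,e^{i^2\varphi/2n}1_{F_i}$. Then, for every character $\chi$,
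\begin{equation}\label{eq:step}
\<(u_{i+1}-u_i)\chi\>=\frac in\Big(\<\varphi u_i\chi\>-\Theta(n1_{\{x\}},e_i,u_i\chi)\Big)+O\Big(\frac{D_i+1+\#\{\text{halves of }x\}}n\Big).
\end{equation}
For $\chi=1$, the corresponding upper bound holds without the term counting halves.

\medskip\noindent\emph{Lower bound.} Let $g$ minimise $J$, and put $\varphi=Q(g,g)$. Then $g$ is proportional to $e^{-K\varphi/2}$. As $\<\varphi\>\le3$, we have $g\le e^{3K/2}$, and so $\varphi$ is bounded. Let $w$ be the restriction of $g$ to the elements with at most $\sqrt m$ halves, and define $u_i$ as above. Put $\Delta_i=\|u_i-g\|_*$. At most $n/\sqrt m$ elements have more than $\sqrt m$ halves, so $\Delta_0=o(1)$.

While $\Delta_i\le1/2$, choose $x_{i+1}$ at random with density $g_i=u_i/\<u_i\>$. Then $g_i$ is bounded and $\|g_i-g\|_*=O(\Delta_i)$. By~\eqref{eq:rare}, with high probability $D_i=o(m)$ throughout. The increment~\eqref{eq:step} is always $O(1/m)$, and by~\eqref{eq:Theta} its conditional mean is
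\[
\frac in\,O\big(\Delta_i+\|e_i-g\|_*\big)+O\Big(\frac{D_i+\sqrt m}n\Big).
\]
Apply Azuma's inequality to these increments and to the variables $\chi(x_{i+1})$, and take a union bound over characters and times. With high probability, at all times up to the end of the process,
\[
i\|e_i-g\|_*=O\Big(m^{2/3}+\sum_{l<i}\Delta_l\Big),\qquad\text{and hence}\qquad\Delta_i\le o(1)+O\Big(\frac1m\sum_{l<i}\Delta_l\Big).
\]
By Gronwall's inequality, the process then runs for all $m$ steps, with $\max_i\Delta_i=o(1)$.

The function $b_i=\log g+i^2\varphi/2n$ is an affine function of $\varphi$ with bounded coefficients, and $\<(g_i-g)\varphi\>=O(\Delta_i)$ by~\eqref{eq:Theta}. So, again by Azuma's inequality, with high probability
\[
\sum_{i<m}\log g_i(x_{i+1})=\sum_{i<m}\<gb_i\>+o(m)=mJ(g)+o(m).
\]
Each such outcome has probability $n^{-m}e^{mJ(g)+o(m)}$. There are therefore at least $n^me^{-mJ(g)-o(m)}$ of them.

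\medskip\noindent\emph{Upper bound.} Now choose the sequence uniformly, and let $g_i$ be the conditional density of $x_{i+1}$ given $x_1,\dots,x_i$. By the chain rule,
\begin{equation}\label{eq:chain}
m\log n-\log\big(m!\,|\SF(G,m)|\big)=\sum_{i<m}\Ex\,\Ent(g_i).
\end{equation}
The terms are non-negative, and non-decreasing by exchangeability. Their sum is $O(m)$ by the lower bound. Also $\Ex D_m=o(m)$, by~\eqref{eq:rare} and the lower bound.

Fix $\eta>0$, put $j=\lceil\sqrt m\rceil$ and $g=g_j$, and consider $j\le i\le(1-\eta)m$. In this range $\Ex\,\Ent(g_i)=O(1/\eta)$. Hoeffding's inequality for sampling without replacement gives $\Ex\|e_i-e_m\|_*=o(1)$. By exchangeability,
\[
g_i-e_i=\frac m{m-i}\,\Ex[e_m-e_i\mid x_1,\dots,x_i].
\]
It follows that $\Ex\|e_i-g\|_*$ and $\Ex\|g_i-g\|_*$ are $o(1)$, uniformly in $i$.

Fix a large constant $M$, let $w=\min\{g,M\}$ and $\varphi=Q(w,w)$, and define $u_i$ as above. For $M'>1$ put $g_i'=\min\{g_i,M'\}$. Then $\<g_i-g_i'\>\le(\Ent(g_i)+1)/\log M'$. By positivity and~\eqref{eq:Theta}, with constants depending on $M$,
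\begin{align*}
\Theta(g_i,e_i,u_i)&\ge\Theta(g_i',e_i,u_i)\ge\Theta(g_i',w,u_i)-O\big(M'\|e_i-g\|_*\big)\\
&\ge\Theta(w,w,u_i)-O\big(M'\|e_i-g\|_*+\<g_i-g_i'\>+\|g_i-g\|_*\big).
\end{align*}
If $M'\to\infty$ slowly, the error has expectation $o(1)$. So~\eqref{eq:step} gives $\Ex\<u_{i+1}-u_i\>\le o(1/m)$. Since $\<u_j\>\le1+o(1)$, we conclude that $\Ex\<u_i\>\le1+o(1)$.

The density $g_i$ is supported on $F_i$, and almost surely on the support of $g$. Jensen's inequality therefore gives
\[
\Ent(g_i)\ge\big\<g_i(\log w+i^2\varphi/2n)\big\>-\log\<u_i\> .
\]
We have $\Ex[g_i\mid x_1,\dots,x_j]=g$ and $g\log w\ge w\log w$. Writing $a=\<w\>$, and using $a\log a\ge a-1$, we obtain
\[
\Ex\,\Ent(g_i)\ge\Ex\Big[a\,\Ent(w/a)-(1-a)+\frac{i^2}{2n}\Theta(w,w,w)\Big]-o(1).
\]
Summing over $i$, we see that~\eqref{eq:chain} is at least
\[
m\big((1-2\eta)^3\,\Ex[a^3]\min J-\Ex[1-a]\big)-o(m).
\]
Now $\Ex[1-a]=O(1/\log M)$ and $\min J\le K/2$. Letting $M\to\infty$ and $\eta\to0$ completes the proof.
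\end{proof}

\subsection{Solving the variational problem}

We begin with an inequality for two densities. It expresses the phase separation in the mean-field Widom--Rowlinson model.

\begin{lemma}\label{lem:WR}
For all densities $a,b$ and every $\beta>0$,
\[
\Ent(a)+\Ent(b)+\beta\<ab\>\ge\min_{0\le s\le1}\big\{2h(s)+\beta(1-s^2)\big\}.
\]
\end{lemma}

\begin{proof}
Write $a=u(1+s)$ and $b=u(1-s)$ pointwise. Then $a\log a+b\log b+\beta ab\ge\omega(u)$, where
\[
\omega(u)=2u\log u+\min_s\big\{2uh(s)+\beta u^2(1-s^2)\big\}.
\]
As $\<u\>=1$, it suffices to show that $\omega$ is convex. For $\beta u\le1$ the minimum is at $s=0$, and $\omega(u)=2u\log u+\beta u^2$. For $\beta u>1$ it is at $s=\tanh y$, where $\beta u=y\coth y$. In this range $y$ increases with $u$, and
\[
\omega'(u)/2=1-\log\beta+\log(y/\sinh y)+y\coth y .
\]
The right-hand side has derivative $1/y-y/\sinh^2y>0$ in $y$. Since $\omega'$ is continuous at $u=1/\beta$, we are done.
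\end{proof}

Let $\Sigma(g)=n^{-2}\sum_{x,y}g(x)g(y)g(x+y)$ and $J_0(g)=\Ent(g)+\kappa\Sigma(g)$, where $\kappa=K/2$.

\begin{prop}\label{prop:solve}
Every density on a finite Abelian group satisfies $J_0(g)\ge\psi(K)$.
\end{prop}

\begin{proof}
Let $g$ be a minimiser, and suppose that $J_0(g)<\psi(K)$. Note that $\psi(K)\le\min\{\kappa,\log2\}$.

We first show that $g\le2$. The function $g$ is positive, and the Lagrange condition reads
\[
\log g(z)=\Ent(g)+3\kappa\Sigma(g)-\kappa\big\<g(\cdot)g(z-\cdot)\big\>-2\kappa\big\<g(\cdot)g(z+\cdot)\big\> .
\]
Apply Lemma~\ref{lem:WR} with $\beta=3\kappa$ to both averages. If $s$ attains the minimum in that lemma, then $h'(s)=3\kappa s$, and we get
\begin{align*}
\log g(z)&\le3J_0(g)-2h(s)-3\kappa(1-s^2)\le h(s)+3\kappa s^2(1-s)\\
&\le h(s)+(1-s)h'(s)\le h(1)=\log2 .
\end{align*}
Here we used $J_0(g)\le h(s)+\kappa(1-s^3)$ and the convexity of $h$.

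Next we use the standard inequality
\begin{equation}\label{eq:KL}
a\log(a/b)-a+b\ge\frac{3(a-b)^2}{2a+4b}.
\end{equation}
Let $y=g-1$, so that $|y|\le1$, and let $V=\<y^2\>\le1$. Expanding $\<(1-y)(y+V)^2\>\ge0$ gives $\<y^3\>\le V-V^2$. By~\eqref{eq:KL} and the Cauchy--Schwarz inequality,
\[
\Ent(g)\ge\Big\<\frac{3y^2}{6+2y}\Big\>\ge\frac{3V}{8-2V}.
\]
Write $\hat g(\chi)=\<g\bar\chi\>$, and let $\sigma$ be the maximum of $-\mathrm{Re}\,\hat g(\chi)$ over non-trivial characters, attained at $\chi_0$. We have
\[
\Sigma(g)=1+\sum_{\chi\ne1}|\hat g(\chi)|^2\,\mathrm{Re}\,\hat g(\chi)\ge1-\sigma V .
\]
Since $J_0(g)<\kappa$, we have $\Sigma(g)<1$ and $\sigma>0$.

\medskip\noindent\textbf{Case 1:} $\chi_0$ is not real, or $\sigma\le4/7$. If $\chi_0$ is not real, then $2\sigma^2\le V\le1$, so $\sigma(8-2V)\le\sigma(8-4\sigma^2)\le3\sqrt2$. If $\sigma\le4/7$, then $\sigma(8-2V)\le\sigma(8-2\sigma^2)\le4.2$. Both bounds are less than $3/\log2$. Hence $\Ent(g)\ge\sigma V\log2\ge(1-\Sigma(g))\log2$. This gives $J_0(g)\ge\min\{\kappa,\log2\}$, a contradiction.

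\medskip\noindent\textbf{Case 2:} $\chi_0$ is real and $\sigma>4/7$. As $0\le g\le2$, the function $g-1+\chi_0$ has the sign of $\chi_0$, so $\<|g-1+\chi_0|\>=1-\sigma$. Thus $|\hat g(\chi)|\le1-\sigma$ for all $\chi\ne1,\chi_0$. Let $W=V-\sigma^2\le1-\sigma^2$ and $\gamma=3/(8+4\sigma)$. Then $\Sigma(g)\ge1-\sigma^3-(1-\sigma)W$. Applying~\eqref{eq:KL} with $a=g$ and $b=1-\sigma\chi_0$ gives $\Ent(g)\ge h(\sigma)+\gamma W$. Therefore
\[
J_0(g)\ge h(\sigma)+\kappa(1-\sigma^3)+\big(\gamma-\kappa(1-\sigma)\big)W .
\]
If $\kappa(1-\sigma)\le\gamma$, this is at least $\psi(K)$. Otherwise, using $W\le1-\sigma^2$ and $h(\sigma)\ge\sigma^2/2$, it is at least
\[
h(\sigma)+\gamma(1-\sigma^2)+\kappa(1-\sigma)(\sigma+2\sigma^2)\ge\frac{\sigma^2}2+\frac{3(1+\sigma+\sigma^2)}{8+4\sigma}\ge\frac8{49}+\frac{31}{56}>\log2 .
\]
In both cases we have a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:window} and Corollary~\ref{cor:even}}

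\begin{proof}[Proof of Theorem~\ref{thm:window}]
By~\eqref{eq:S}, every density satisfies
\[
0\le J_0(g)-J(g)=O\big(\rho\|g\|_\infty^3\big).
\]
We saw that a minimiser of $J$ is bounded by $e^{3K/2}$. As $\rho=o(1)$, Proposition~\ref{prop:solve} gives $\min J\ge\psi(K)-o(1)$. Since $n$ is even, $G$ has a character $\chi$ of order $2$, and $J_0(1-s\chi)=h(s)+\kappa(1-s^3)$. Hence $\min J\le\psi(K)$. Now apply Proposition~\ref{prop:var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Here $R=\emptyset$. For $B=G$ there is a single cell, so $\Psi(G)=-m^3/(2n)$, and Theorem~\ref{thm:sparse} gives the first formula.

Let $K\to\infty$, and let $B=\chi^{-1}(-1)$ be one of the $r-1$ members of $\SF_0(G)$. The functions allowed in~\eqref{eq:Psi} are $f=\frac mn(1-s\chi)$ with $0\le1-s\le2/K$, and the objective equals
\[
m\Big(\log2-h(s)-\frac K2(1-s^3)\Big).
\]
The minimiser in the definition of $\psi(K)$ satisfies $\frac K2(1-s)\le\log2$, so it is allowed. Thus $\Psi(B)=m(\log2-\psi(K))$, and Theorem~\ref{thm:dense} gives the second formula for $K\le\log^2n$.

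For larger $K$, substituting $x=(1-s)/2$ gives
\[
0\le\log2-\psi(K)\le\max_{x\ge0}\big\{x\log(e/x)-Kx\big\}=e^{-K}=o(1/m),
\]
and the formula reduces to~\eqref{eq:ABMS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMS} N.~Alon, J.~Balogh, R.~Morris and W.~Samotij, Counting sum-free sets in Abelian groups, \emph{Israel J. Math.} \textbf{199} (2014), 309--344; arXiv:1201.6654.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Random sum-free subsets of Abelian groups, \emph{Israel J. Math.} \textbf{199} (2014), 651--685.

\bibitem{BCMS} N.~Bushaw, M.~Collares Neto, R.~Morris and P.~Smith, The sharp threshold for maximum-size sum-free subsets in even-order abelian groups, \emph{Combin. Probab. Comput.} \textbf{24} (2015), 609--640.

\bibitem{DY} P.~H.~Diananda and H.~P.~Yap, Maximal sum-free sets of elements of finite groups, \emph{Proc. Japan Acad.} \textbf{45} (1969), 1--5.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, Sum-free sets in abelian groups, \emph{Israel J. Math.} \textbf{147} (2005), 157--188.

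\bibitem{JPP} M.~Jenssen, W.~Perkins and A.~Potukuchi, On the evolution of structure in triangle-free graphs, arXiv:2312.09202.

\bibitem{JPPS1} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, Lower tails for triangles inside the critical window, arXiv:2411.18563.

\bibitem{JPPS2} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, Non-existence probabilities and lower tails in the critical regime via Belief Propagation, arXiv:2604.04652.

\bibitem{JPPS3} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, The replica symmetric solution for hypergraph independent sets in the critical regime, arXiv:2610.10433.

\bibitem{KS} G.~Kozma and W.~Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} \textbf{51} (2023), 665--698.

\bibitem{KP} M.~Kwan and H.~T.~Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\bibitem{LLS} V.~F.~Lev, T.~\L uczak and T.~Schoen, Sum-free sets in abelian groups, \emph{Israel J. Math.} \textbf{125} (2001), 347--367.

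\bibitem{MNPS} F.~Mousset, A.~Noever, K.~Panagiotou and W.~Samotij, On the probability of nonexistence in binomial subsets, \emph{Ann. Probab.} \textbf{48} (2020), 493--525.

\bibitem{OPT} D.~Osthus, H.~J.~Pr\"omel and A.~Taraz, For which densities are random triangle-free graphs almost surely bipartite?, \emph{Combinatorica} \textbf{23} (2003), 105--150.

\bibitem{Sap} A.~A.~Sapozhenko, Asymptotics of the number of sum-free sets in abelian groups of even order, \emph{Dokl. Akad. Nauk} \textbf{383} (2002), 454--457.

\bibitem{Wei} D.~Weitz, Counting independent sets up to the tree threshold, \emph{Proc. 38th ACM Symposium on Theory of Computing} (2006), 140--149.

\bibitem{Wor} N.~C.~Wormald, The perturbation method and triangle-free random graphs, \emph{Random Structures Algorithms} \textbf{9} (1996), 253--270.

\end{thebibliography}

\end{document}
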